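\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Darboux injections between manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A map is Darboux if it sends connected sets to connected sets. We determine all pairs of connected topological manifolds $X,Y$ for which every Darboux injection $X\to Y$ is continuous:
\begin{itemize}
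\item if $\dim X>\dim Y$, then there are no Darboux injections;
\item if $\dim X=\dim Y$ and $X$ is closed, then all of them are homeomorphisms;
\item if $\dim X=\dim Y=1$, then all of them are continuous;
\item in every other case there is a discontinuous Borel Darboux bijection $X\to Y$.
\end{itemize}
We also show that a Darboux injection between manifolds of equal dimension is continuous on a dense open set. These results settle the problems of I.~Banakh and T.~Banakh on the $3$-torus and the $4$-sphere, and include a negative answer to Wong's question on $\IR^n$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper goes back to a question of Willie Wong \cite{Wong}.

\begin{problem}\label{prob1} Must a Darboux bijection of $\IR^n$ onto itself be a homeomorphism?
\end{problem}

Here a map $f:X\to Y$ is called {\em Darboux} if $f(C)$ is connected whenever $C\subset X$ is connected. By results of Tanaka \cite{Tan} and of Pervin and Levine \cite{PL}, the answer is affirmative if the inverse map is Darboux as well. I.~Banakh and T.~Banakh \cite{BB} placed the question in a general setting.

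\begin{problem}\label{prob2} For which spaces $X,Y$ are all Darboux injections $X\to Y$ continuous?
\end{problem}

All spaces below are metrizable. An {\em $n$-manifold} is a topological manifold of dimension $n\ge1$, possibly with boundary; it is {\em closed} if it is compact and has no boundary. A {\em continuum} is a compact connected space, and it is {\em non-degenerate} if it has more than one point.

\begin{theorem}[Banakh--Banakh]\label{t:BB} Darboux injections are continuous when they map a continuum to a $1$-manifold, a closed $2$-manifold to a $2$-manifold, or a rational homology $3$-sphere to a $3$-manifold.
\end{theorem}

The cases of the $3$-torus and the $4$-sphere were left open in \cite[Problems 1.7 and 1.8]{BB}. Our main result solves Problem~\ref{prob2} for all pairs of connected manifolds.

\begin{theorem}\label{t:main} Let $X$ be a connected $m$-manifold and $Y$ a connected $n$-manifold.
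\begin{enumerate}
\item If $m>n$, then there is no Darboux injection $X\to Y$.
\item If $m=n$ and $X$ is closed, then every Darboux injection $X\to Y$ is a homeomorphism.
\item If $m=n=1$, then every Darboux injection $X\to Y$ is continuous.
\item In all remaining cases, that is, if $m<n$, or if $m=n\ge2$ and $X$ is not closed, there is a discontinuous Borel Darboux bijection $X\to Y$ whose inverse is not Darboux.
\end{enumerate}
\end{theorem}

The theorem combines Corollaries~\ref{c:one}, \ref{c:closed} and \ref{c:bij}. Applying (2) to each component, we see that every Darboux injection of a closed $n$-manifold into an $n$-manifold is continuous. In fact, (2) holds for every compact space $X$ with non-trivial $n$-th \v Cech cohomology (Theorem~\ref{t:coh}). Since continuous self-bijections of connected $1$-manifolds are homeomorphisms, we obtain

\begin{corollary} All Darboux self-bijections of a connected manifold $X$ are homeomorphisms if and only if $X$ is closed or $1$-dimensional.
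\end{corollary}

So both problems of \cite{BB} have affirmative answers, while Problem~\ref{prob1} has a negative answer for each $n\ge2$. More precisely, Remark~\ref{r:tube} and Theorem~\ref{t:bij} give

\begin{corollary}\label{c:ray} For every $n\ge2$ there is a Borel Darboux self-bijection of $\IR^n$ whose set of discontinuity points is a closed ray.
\end{corollary}

The next theorem, proved in Section~\ref{s:sing}, limits how discontinuous such maps can be.

\begin{theorem}\label{t:sing} Let $f:X\to Y$ be a Darboux injection between connected $n$-manifolds, $n\ge2$, and let $\Sigma$ be the closure of its set of discontinuity points. Then
\begin{enumerate}
\item $\Sigma$ is nowhere dense in $X$.
\end{enumerate}
If $X$ has no boundary, then moreover
\begin{enumerate}
\item[(2)] no connected component of $\Sigma$ is compact;
\item[(3)] $x\in\Sigma$ if and only if $f(x)=\lim_k f(x_k)$ for some sequence $(x_k)$ without accumulation points in $X$.
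\end{enumerate}
\end{theorem}

By (3) and the Invariance of Domain, a Darboux self-bijection of $\IR^n$ is a homeomorphism if and only if preimages of bounded sets are bounded. Finally, in Section~\ref{s:bij} we show that among continua, only closed manifolds give non-vacuous positive cases of Problem~\ref{prob2} for manifold targets of dimension at least two.

\begin{theorem}\label{t:cont} Suppose that a non-degenerate continuum $X$ admits a Darboux injection into a connected manifold $Y$ of dimension $\ge2$. Then all Darboux injections $X\to Y$ are continuous if and only if $X$ is a closed manifold homeomorphic to $Y$.
\end{theorem}

Several of the ideas are borrowed. Induction along separating spheres that pass through a convergent sequence is the method of \cite{BB}. To run it in all dimensions, we replace the minimal separators of \cite{BB} by minimal carriers of a cohomology class, a classical tool in the theory of Cantor manifolds. The dense tubes of Section~\ref{s:tubes} are relatives of the dense open cells of Doyle and Hocking \cite{DH}.

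The author also recalls an announced counterexample to Problem~\ref{prob1}, but is unable to supply a reference for it. It was a Borel bijection of $\IR^n$, discontinuous along a ray, which was built by prolonging a thin tube with finger moves and whose inverse took a segment to a Cantor set. The recurrent cross-sections and the Cantor set in Section~\ref{s:bij} come from this recollection, and no priority is claimed for Corollary~\ref{c:ray}. What Section~\ref{s:bij} adds is a construction for arbitrary pairs of manifolds, which needs no triangulation or smooth structure.

We do not know a complete description of the sets $\Sigma$ in Theorem~\ref{t:sing}.

\begin{problem} Which closed subsets of $\IR^n$ are closures of discontinuity sets of Darboux self-bijections of $\IR^n$?
\end{problem}

\section{Darboux injections into 1-manifolds}

The results of this section are contained in \cite[\S2]{BB}; we include a short proof.

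\begin{lemma}\label{l:one} Let $f$ be a Darboux injection of a continuum $M$ into a $1$-manifold, and let $A\ne M$ be a non-degenerate subcontinuum of $M$. Then $A$ is an arc and $f\res A$ is an embedding.
\end{lemma}

\begin{proof} A connected $1$-manifold embeds into the circle, and $f(A)$ omits a point of $f(M)$. So we may regard $f(A)$ as an interval in $\IR$. If $f(x)$ is an interior point of this interval, then $f(A\setminus\{x\})$ is disconnected, and hence so is $A\setminus\{x\}$. Thus $A$ has at most two non-cut points, and such a continuum is an arc \cite[6.6, 6.17]{Nad}.

Identify $A$ with $[0,1]$. For $a<b<c$ the intervals $f([a,b])$ and $f([b,c])$ have only the point $f(b)$ in common, so $f(b)$ lies between $f(a)$ and $f(c)$. Therefore $f\res A$ is strictly monotone. As its image is an interval, it is an embedding.
\end{proof}

Each point of a $1$-manifold has a neighborhood that is a proper subarc of an arc. This gives Theorem~\ref{t:main}(3):

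\begin{corollary}\label{c:one} Every Darboux injection between $1$-manifolds is continuous.
\end{corollary}

\section{Separators, balls and cells}

A set $S$ {\em separates} a set $A$, or is a {\em separator} of $A$, if $A\setminus S$ is disconnected. We write $\Fr A$ for the topological boundary of $A$. For a manifold $X$, we write $\partial X$ for its manifold boundary and put $X^\circ=X\setminus\partial X$. In an $n$-manifold, a {\em ball} is a subset homeomorphic to $[0,1]^n$, and a {\em cell} is an open subset homeomorphic to $\IR^n$.

A connected manifold with non-empty boundary lies in its double, which is connected and has no boundary. We use this to assume that the target of a Darboux injection has no boundary.

The first lemma is a form of \cite[Lemma 3.6]{BB}.

\begin{lemma}\label{l:sep} If $f:M\to Y$ is Darboux and $S\subset Y$ separates $f(M)$, then $f^{-1}(S)$ contains a closed separator of $M$.
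\end{lemma}

\begin{proof} The set $M\setminus f^{-1}(S)$ has a disconnected image, so it is the union of two non-empty separated sets. As $M$ is metrizable, these sets have disjoint open neighborhoods $W_1,W_2$. Take $M\setminus(W_1\cup W_2)$.
\end{proof}

\begin{lemma}\label{l:conn} Let $A$ be a closed subset of a connected space $V$. If $N\setminus A$ is connected for some open set $N\supset A$, then $V\setminus A$ is connected.
\end{lemma}

\begin{proof} Suppose that $V\setminus A$ splits into non-empty open sets $W_1,W_2$, with $N\setminus A\subset W_1$. Then $V$ splits into the open sets $W_1\cup N$ and $W_2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:ball} For $n\ge2$, each countable compact set $T\subset\IR^n$ lies in the boundary of a ball.
\end{lemma}

\begin{proof} Choose coordinates in which the last axis is parallel to no line through two points of $T$. Then $T$ is the graph of a continuous function on a compact subset of $\IR^{n-1}$. Extend this function to a continuous $\phi:\IR^{n-1}\to\IR$, and take the ball $\{(u,s):\|u\|\le R,\ \phi(u)\le s\le\phi(u)+1\}$ with $R$ large.
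\end{proof}

\begin{lemma}\label{l:move} Let $V$ be a connected manifold without boundary.
\begin{enumerate}
\item Compactly supported homeomorphisms of $V$ act transitively on $V$.
\item If a compact set $L$ lies in a cell $E\subset V$ and $O\subset V$ is a non-empty open set, then $h(L)\subset O$ for some compactly supported homeomorphism $h$ of $V$.
\end{enumerate}
\end{lemma}

\begin{proof} The orbits in (1) are open, so there is only one. For (2), choose $h_1$ that takes the origin of $E$ into $O$. Let $h_2$ be a radial homeomorphism, compactly supported in $E$, that shrinks $L$ into $h_1^{-1}(O)$. Put $h=h_1h_2$.
\end{proof}

When $V$ is open in a larger manifold, such homeomorphisms are extended by the identity.

\section{Darboux injections of compact spaces into $n$-manifolds}

Fix an abelian group $G$, and let $\check H^*$ denote \v Cech cohomology with coefficients in $G$. We use two of its standard properties for compact spaces \cite[Ch.~6]{Sp}. It turns decreasing intersections into direct limits, and it has a Mayer--Vietoris sequence for any two closed sets.

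\begin{theorem}\label{t:coh} Let $X$ be a compact space with $\check H^n(X)\ne0$, where $n\ge1$. Then every Darboux injection of $X$ into a connected $n$-manifold $Y$ is a homeomorphism onto $Y$.
\end{theorem}

The proof is by induction on $n$. The inductive step rests on a lemma that will be needed again in Section~\ref{s:sing}.

\begin{lemma}\label{l:key} Let $n\ge2$, and assume Theorem~\ref{t:coh} in dimension $n-1$. Let $f:M\to Y$ be a Darboux injection of a non-degenerate continuum into an $n$-manifold without boundary, and let $O\subset Y$ be a connected open set meeting $f(M)$. Suppose that $\check H^{n-1}(L)\ne0$ for every closed separator $L$ of $M$ with $f(L)\subset O$. Then $O\subset f(M)$ and $f^{-1}\res O$ is continuous.
\end{lemma}

\begin{proof} Let $y\in O\cap\overline{f(M)}$. Choose a cell $E$ with $y\in E\subset O$ and $f(M)\not\subset E$.

Consider a ball $B\subset E$ whose interior meets $f(M)$. The $(n-1)$-sphere $S=\Fr B$ separates $f(M)$, so by Lemma~\ref{l:sep} the set $f^{-1}(S)$ contains a closed separator $L$ of $M$. Since $\check H^{n-1}(L)\ne0$, the map $f\res L:L\to S$ is a homeomorphism. Hence
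\begin{equation}\label{e:S}
S\subset f(M)\quad\text{and}\quad f^{-1}\res S\ \text{ is continuous}.
\end{equation}

Applying \eqref{e:S} to all round balls in $E\cong\IR^n$ centered at a fixed point of $E\cap f(M)$, we get $E\subset f(M)$. Thus $O\cap f(M)$ is open and closed in $O$, and so $O\subset f(M)$.

Now \eqref{e:S} holds for every ball in $E$. By Lemma~\ref{l:ball}, any sequence $y_k\to y$ in $E$ lies, together with $y$, in the boundary of such a ball. Therefore $f^{-1}(y_k)\to f^{-1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coh}] Let $f:X\to Y$ be a Darboux injection. We may assume that $\partial Y=\emptyset$. Fix a non-zero class $\alpha\in\check H^n(X)$. By the continuity of \v Cech cohomology and Zorn's Lemma, there is a minimal closed set $M\subset X$ with $\alpha\res M\ne0$. It suffices to prove that $f\res M$ is a homeomorphism onto $Y$, since injectivity then gives $M=X$.

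If $L$ is a closed separator of $M$, then $M=M_1\cup M_2$ for proper closed subsets $M_1,M_2$ with $M_1\cap M_2=L$. In the exact sequence
$$\check H^{n-1}(M_1)\oplus\check H^{n-1}(M_2)\to\check H^{n-1}(L)\to\check H^n(M)\to\check H^n(M_1)\oplus\check H^n(M_2)$$
the last arrow kills the non-zero class $\alpha\res M$. So the first arrow is not surjective. In particular, $\check H^{n-1}(L)\ne0$, and $L$ is neither empty nor a singleton. Thus $M$ is a continuum without cut points. It is non-degenerate because $\check H^n(M)\ne0$.

Let $n=1$. The connected set $f(M)$ has no cut points, as $f$ is Darboux and injective. Hence $Y$ is a circle and $f(M)=Y$. It follows that every two-point set separates $M$, and such a continuum is a circle \cite[9.31]{Nad}. By Corollary~\ref{c:one}, $f\res M$ is a homeomorphism.

Let $n\ge2$. Lemma~\ref{l:key} with $O=Y$ shows that $f(M)=Y$ and $f^{-1}$ is continuous. Let $B$ be an open round ball in a cell of $Y$. By Lemma~\ref{l:conn}, $Y\setminus\overline B$ is connected. Hence so are its closure $Y\setminus B$ and the set $C=f^{-1}(Y\setminus B)$. If $x\in\overline C$, then $C\cup\{x\}$ is connected, so $f(x)\in\overline{f(C)}=Y\setminus B$ and $x\in C$. Thus $f^{-1}(B)$ is open in $M$, and $f\res M$ is continuous.
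\end{proof}

\begin{corollary}\label{c:closed} Statements \textup{(1)} and \textup{(2)} of Theorem~\ref{t:main} hold.
\end{corollary}

\begin{proof} A closed $n$-manifold has non-trivial $n$-th cohomology with coefficients in $\IZ_2$, which gives (2). If $m>n$, then $X$ contains an $n$-sphere $S\ne X$. By (2), a Darboux injection $f:X\to Y$ would satisfy $f(S)=Y$, contrary to injectivity.
\end{proof}

\section{Discontinuity sets of Darboux injections}\label{s:sing}

In this section we prove Theorem~\ref{t:sing}. Statements (2) and (3) come from a local criterion of continuity.

\begin{lemma}\label{l:local} Let $f:X\to Y$ be a Darboux injection between $n$-manifolds without boundary, $n\ge2$. Let $V\subset X$ be an open set with compact closure, and let $x\in V$. If $f(x)\notin\overline{f(\Fr V)}$, then $f$ is continuous on a neighborhood of $x$.
\end{lemma}

\begin{proof} Passing to a component, we may assume that $V$ is connected. Choose a connected open neighborhood $O$ of $f(x)$ disjoint from $f(\Fr V)$.

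Let $L$ be a closed separator of the continuum $\overline V$ with $f(L)\subset O$. Then $L$ is a compact subset of $V$. The set $V\setminus L$ is dense in $\overline V\setminus L$, so it is disconnected. Take coefficients in $\IZ_2$. The exact sequence
$$H_1(V,V\setminus L)\to\tilde H_0(V\setminus L)\to\tilde H_0(V)=0$$
and the duality isomorphism $H_1(V,V\setminus L)\cong\check H^{n-1}(L)$, see \cite[6.2.17]{Sp}, show that $\check H^{n-1}(L)\ne0$.

By Lemma~\ref{l:key}, $f^{-1}$ is defined and continuous on $O$. By the Invariance of Domain, it is an open embedding of $O$ into $X$. So $f$ is continuous on the open set $f^{-1}(O)\ni x$.
\end{proof}

For statement (1) we use the Hurewicz--Tumarkin theorem \cite[Theorem VI.8]{HW}: a compact space of finite dimension $d\ge1$ contains a $d$-dimensional continuum all of whose closed separators have dimension $\ge d-1$.

\begin{proposition}\label{p:open} Let $f:M\to Y$ be a Darboux injection of a compact space with $n\le\dim M<\infty$ into an $n$-manifold. Then $f(M)$ contains a non-empty open subset of $Y$ on which $f^{-1}$ is continuous.
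\end{proposition}

\begin{proof} We may assume that $M$ is a non-degenerate continuum whose closed separators have dimension $\ge n-1$, and that $Y$ is connected and has no boundary. For $n=1$, apply Lemma~\ref{l:one} to any proper non-degenerate subcontinuum of $M$. Let $n\ge2$, and suppose that the proposition holds for $n-1$ but fails for $f$.

Call a countable compact set $T\subset Y$ {\em bad} if either $T\not\subset f(M)$ or $f^{-1}\res T$ is discontinuous. Every non-empty open subset of $Y$ contains a bad set, namely a point or a convergent sequence with its limit. Fix a cell $E$ that contains a point $c\in f(M)$ but does not contain $f(M)$, and identify $E$ with $\IR^n$. Choose a bad set in each non-empty member of a countable base of $E$, and let $D$ be the union of these sets. As $D$ is countable, we can place the origin so that $\|c\|<1$, $0\notin D$, and the projection $\pi(y)=y/\|y\|$ is injective on $D$.

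Let $\{\Omega_k\}_{k\ge1}$ be a base of non-empty open sets of $S^{n-1}$, and let $r_0\equiv2$. We construct bad sets $T_k\subset D$ and continuous functions $r_k:S^{n-1}\to\IR$ such that
$$\pi(T_k)\subset\Omega_k,\qquad |r_k-r_{k-1}|\le2^{-k},\qquad r_k(\pi(y))=\|y\|\ \text{ for }y\in T_1\cup\dots\cup T_k.$$
The set $\Omega=\Omega_k\setminus\pi(\bigcup_{j<k}T_j)$ is open and non-empty, since a countable compact set has been removed. Choose a bad set $T_k\subset D$ in the non-empty open set
$$\{y\ne0:\pi(y)\in\Omega,\ |\,\|y\|-r_{k-1}(\pi(y))|<2^{-k}\}.$$
As $\pi$ embeds the compact set $T_1\cup\dots\cup T_k$, the Tietze theorem provides the required difference $r_k-r_{k-1}$.

The function $r=\lim_k r_k$ is continuous and $r\ge1$. The sphere $S=\{r(u)u:u\in S^{n-1}\}$ bounds a ball in $E$ with $c$ in its interior, so it separates $f(M)$. By Lemma~\ref{l:sep}, $f^{-1}(S)$ contains a closed separator $L$ of $M$, and $\dim L\ge n-1$. The inductive hypothesis, applied to $f\res L:L\to S$, gives a non-empty open subset of $S$ on which $f^{-1}$ is defined and continuous. But every non-empty open subset of $S$ contains some $T_k$, a contradiction.
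\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sing}] We may assume that $\partial Y=\emptyset$.

(1) For any ball $B\subset X^\circ$, Proposition~\ref{p:open} gives a non-empty open set $O\subset f(B)$ on which $f^{-1}$ is continuous. By the Invariance of Domain, $f^{-1}(O)$ is an open subset of $B$ on which $f$ is continuous. So $B\not\subset\Sigma$.

(2) A compact component of the locally compact space $\Sigma$ lies in a compact relatively open set $\Sigma_0\subset\Sigma$. Choose an open set $V\supset\Sigma_0$ with compact closure such that $\overline V\cap\Sigma=\Sigma_0$. Then $f$ is continuous on $\Fr V$. So $f(\Fr V)$ is compact, and it is disjoint from $f(V)$. Lemma~\ref{l:local} now gives $V\cap\Sigma=\emptyset$, a contradiction.

(3) If $x\notin\Sigma$, then $f$ maps a compact neighborhood $W$ of $x$ onto a neighborhood of $f(x)$. So $f(x_k)\to f(x)$ forces $x_k\in W$ for large $k$. Conversely, let $x\in\Sigma$. Write $X$ as an increasing union of open sets $V_k\ni x$ with compact closures. By Lemma~\ref{l:local}, there are points $x_k\in\Fr V_k$ with $f(x_k)\to f(x)$, and they have no accumulation point.
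\end{proof}

\section{Tubes in manifolds}\label{s:tubes}

Throughout this section $n\ge2$. Let $H^n=\{y\in\IR^n:\|y\|<1,\ y_n\ge0\}$, and let $\mathring H^n$ be the interior of this half-ball in $\IR^n$.

\begin{definition} An open subset $U$ of an $n$-manifold $X$ is a {\em tube} if there is a homeomorphism $\varphi$ of $U$ onto $H^n$ or onto $\mathring H^n$ such that $\{x\in U:\|\varphi(x)\|\le t\}$ is closed in $X$ for each $t<1$.
\end{definition}

\begin{remark}\label{r:tube} Let $U\subset X$ be open, and let $(\sigma,\tau):U\to(0,\infty)\times\IR^{n-1}$ be a homeomorphism such that the sets $\{\sigma\ge c\}$, $c>0$, are closed in $X$. Then $U$ is a tube: identify $\IR^{n-1}$ with the open upper unit hemisphere and put $\varphi=\tau/(1+\sigma)$.

For example, the complement of the ray $\{0\}^{n-1}\times[0,\infty)$ is a dense tube in $\IR^n$. Here $\sigma(x)=\|x\|-x_n$ and $\tau(x)=(x_1,\dots,x_{n-1})$; the inverse map is given by $x_n=(\|\tau\|^2-\sigma^2)/(2\sigma)$.
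\end{remark}

The next fact is well known. We give an elementary proof valid for all topological manifolds.

\begin{lemma}\label{l:half} A non-compact connected $n$-manifold $X$ without boundary contains a closed subset homeomorphic to $[0,\infty)\times\IR^{n-1}$.
\end{lemma}

\begin{proof} The one-point compactification of $X$ is a locally connected continuum, hence arcwise connected. So there is a proper path $\gamma:[0,\infty)\to X$. Fix compact sets $\emptyset=C_0\subset C_1\subset\cdots$ whose interiors cover $X$. Let $D$ be the closure of $H^n$ in $\IR^n$, and let $D_r=\{y\in D:\|y\|<r\}$. Since $D$ is a ball and $0\in\partial D$, it suffices to find a proper continuous injection $D\setminus\{0\}\to X$.

We construct embeddings $j_k:D\to X$, numbers $s_k\ge0$, and radii $r_k<1$ decreasing to $0$ such that
\begin{itemize}
\item[(a)] $j_k(0)=\gamma(s_k)$, and $\gamma(s)\notin j_k(D)$ for $s>s_k$;
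\item[(b)] $C_k$ is disjoint from $j_k(D_{r_k})$ and from $\gamma([s_k,\infty))$;
\item[(c)] $j_{k+1}=j_k$ on $D\setminus D_{r_k}$, and $j_{k+1}(D_{r_k})\cap C_k=\emptyset$.
\end{itemize}
To start, take a ball containing $\gamma(0)$. The last point $\gamma(s_0)$ of $\gamma$ in this ball is a boundary point, so we can parametrize the ball by $j_0$ with $j_0(0)=\gamma(s_0)$. Put $r_0=1/2$.

Given $j_k,s_k,r_k$, let $V$ be the component of $X\setminus(C_k\cup j_k(D\setminus D_{r_k}))$ containing $\gamma(s_k)$. By (a) and (b), $V$ contains $j_k(D_{r_k})$ and $\gamma([s_k,\infty))$. Choose $s\ge s_k$ with $\gamma([s,\infty))\cap C_{k+1}=\emptyset$. By Lemma~\ref{l:move}, some homeomorphism $h$, compactly supported in $V$, takes $\gamma(s_k)$ to $\gamma(s)$.

Let $s_{k+1}\ge s$ be the largest number with $\gamma(s_{k+1})\in hj_k(D)$, and write $\gamma(s_{k+1})=hj_k(q)$. Then $q\in D_{r_k}$ because $\gamma(s_{k+1})\in V$, and $q\in\partial D$ by the Invariance of Domain. Hence $q_n=0$, and the formula
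$$\theta(y)=y+\max\{0,1-\|y\|/r_k\}\,q$$
defines a homeomorphism of $D$ which is the identity outside $D_{r_k}$ and takes $0$ to $q$. Put $j_{k+1}=hj_k\theta$, and choose $r_{k+1}<r_k/2$ with $j_{k+1}(D_{r_{k+1}})\cap C_{k+1}=\emptyset$. Conditions (a)--(c) hold, since $j_{k+1}(D_{r_k})\subset V$.

By (c), the maps $j_k$ stabilize locally on $D\setminus\{0\}$ to a continuous injection $j$. If $y\in D_{r_l}\setminus D_{r_{l+1}}$, then $j(y)=j_{l+1}(y)\notin C_l$. Hence $j^{-1}(C_k)\subset D\setminus D_{r_k}$ for all $k$, and $j$ is proper.
\end{proof}

\begin{proposition}\label{p:tube} A connected $n$-manifold $X$ that is not closed contains a dense tube with uncountable complement.
\end{proposition}

\begin{proof} First, $X$ contains some tube $U_0$, with a homeomorphism $\varphi$ as in the definition. If $\partial X\ne\emptyset$, take a chart at a boundary point. Otherwise apply Remark~\ref{r:tube} to the interior of the half-space given by Lemma~\ref{l:half}.

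Put $A(t)=\{x\in U_0:\|\varphi(x)\|\le t\}$. Let $I$ be the $\varphi$-preimage of a compact non-degenerate segment in $\{y\in\mathring H^n:\|y\|>1/2\}$. For $t<1/2$ the set $X^\circ\setminus(A(t)\cup I)$ is connected, by Lemma~\ref{l:conn} with $N=U_0\cap X^\circ$.

Fix numbers $0<t_0<t_1<\cdots$ converging to $1/2$ and a base $\{O_k\}_{k\ge1}$ of non-empty open sets of $X^\circ$. Starting with $g_0=\mathrm{id}$, we construct homeomorphisms $g_k$ of $X$ such that $g_k=g_{k-1}$ on $A(t_{k-1})\cup I$ and $g_k(A(t_k))$ meets $O_k$. If $g_{k-1}^{-1}(O_k)$ meets $A(t_{k-1})$, put $g_k=g_{k-1}$. Otherwise the connected manifold $V=X^\circ\setminus(A(t_{k-1})\cup I)$ meets both $g_{k-1}^{-1}(O_k)$ and $A(t_k)$. Choose a homeomorphism $h$, compactly supported in $V$, that moves a point of $A(t_k)$ into $g_{k-1}^{-1}(O_k)$, and put $g_k=g_{k-1}h$.

On $U_1=\bigcup_kA(t_k)$ the maps $g_k$ stabilize locally to an open embedding $g$. Its image is dense and misses $I$. For $t\le t_k$ the set $g(A(t))=g_k(A(t))$ is closed in $X$. So $g(U_1)$, with the homeomorphism $2\varphi g^{-1}$, is the required tube.
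\end{proof}

\section{Discontinuous Darboux bijections}\label{s:bij}

\begin{theorem}\label{t:bij} Let $X$ and $Y$ be connected manifolds of dimensions $m\le n$, where $n\ge2$. If $m=n$, let $U$ be a dense tube in $X$; if $m<n$, let $U=\emptyset$. Put $F=X\setminus U$, and let $Z\subset F$ be a Cantor set. Then there is a Borel Darboux bijection $f:X\to Y$ such that
\begin{enumerate}
\item $f(Z)$ contains an arc;
\item $f$ is continuous on $U$ and discontinuous at every point of $Z$;
\item if $m=n$, then $f$ is discontinuous at every point of $F$, and $f(F)\subset\overline{f(C)}$ for each connected set $C$ that meets both $U$ and $F$.
\end{enumerate}
\end{theorem}

\begin{proof} We cut $X\setminus Z$ into countably many pieces and map them to $Y$ so that the cross-sections of each piece return arbitrarily close to every point of $f(F)$. The set $Z$ will cover what is left of $Y$.
\smallskip

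{\em The pieces.} Put $B_0=U$, and let $\varphi_0:B_0\to\IR^n$ be the map from the definition of a tube (the empty map if $m<n$). Write $X\setminus Z=\bigcup_{i\ge1}B_i$, where each $B_i$ is open and has a homeomorphism $\varphi_i$ onto the open unit ball or the half-ball $H^m$ of $\IR^m\subset\IR^n$. For $i\ge0$ put
$$\rho_i=\|\varphi_i\|:B_i\to[0,1)\qquad\text{and}\qquad P_i=B_i\setminus\bigcup_{j<i}B_j.$$
The sets $P_i$ partition $X\setminus Z$. For all $i\ge0$ and $t<1$, the set $\{x\in B_i:\rho_i(x)\le t\}$ is closed in $X$.

For $0<t<1$ let $Q_i(t)$ be the closure in $\IR^n$ of $\{\varphi_i(x):x\in P_i,\ \rho_i(x)\le t\}$. Then $Q_0(t)$ is a compact half-ball or is empty. For $i\ge1$ the closure adds no points, since $P_i$ is closed in $B_i$.

\begin{claim}\label{cl:Q} The set $\IR^n\setminus Q_i(t)$ is connected and meets the sphere $\{y:\|y\|=t\}$. For $i\ge1$ the set $Q_i(t)$ is nowhere dense.
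\end{claim}

\begin{proof} This is clear if $i=0$ or $m<n$. Let $i\ge1$ and $m=n$. Then $Q_i(t)$ is nowhere dense, because $P_i\subset F$ and $U$ is dense.

Suppose that $\IR^n\setminus Q_i(t)$ has a bounded component $\Omega$. The compact set $\overline\Omega$ lies in the convex hull of $Q_i(t)$, hence in $\varphi_i(B_i)$. So $W=\varphi_i^{-1}(\Omega)$ is a non-empty open subset of $X$ with $\overline W\subset B_i$ and $\Fr W\subset F$. The dense connected set $U$ meets $W$ and misses $\Fr W$, so $U\subset W$. Then $X=\overline U\subset B_i$, contrary to $B_i\cap Z=\emptyset$.

Thus $\IR^n\setminus Q_i(t)$ is connected. It contains points inside and outside the sphere of radius $t$, so it meets that sphere.
\end{proof}

{\em The map.} Choose pairwise disjoint cells $E,E_0,E_1,\dots$ in $Y^\circ$ and homeomorphisms $\psi_i:\IR^n\to E_i$. Let $J$ be a compact non-degenerate straight segment in $E\cong\IR^n$. Fix numbers $0<t_0<t_1<\cdots$ converging to $1$, and put
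$$A_k=J\cup\bigcup_{i\le k}\psi_i(Q_i(t_k))\qquad(k\ge0).$$
These compact sets increase with $k$. By Claim~\ref{cl:Q} and repeated use of Lemma~\ref{l:conn}, each $Y^\circ\setminus A_k$ is connected.

Let $(i_k,O_k)_{k\ge1}$ list all pairs consisting of an integer $i\ge0$ and a member of a fixed countable base of $Y$, each pair occurring infinitely often. Put
$$L_k=\psi_{i_k}\big(\{y\in Q_{i_k}(t_k):\|y\|=t_k\}\big).$$
By Claim~\ref{cl:Q}, there is a unit vector $u$ with $t_ku\notin Q_{i_k}(t_k)$. So the compact set $L_k$ lies in the cell
$$\psi_{i_k}\big(\{y:\|y\|>t_{k-1},\ y/\|y\|\ne u\}\big)\subset Y^\circ\setminus A_{k-1}.$$

Define homeomorphisms $h_k$ of $Y$ recursively, starting with $h_0=\mathrm{id}$. If $h_{k-1}^{-1}(O_k)$ misses $Y^\circ\setminus A_{k-1}$, put $h_k=h_{k-1}$. Otherwise Lemma~\ref{l:move} gives a homeomorphism $g_k$, compactly supported in $Y^\circ\setminus A_{k-1}$, with $g_k(L_k)\subset h_{k-1}^{-1}(O_k)$. In this case put $h_k=h_{k-1}g_k$, so that $h_k(L_k)\subset O_k$.

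We have $h_l=h_k$ on $A_k$ for $l\ge k$. Hence we can define $f$ on $X\setminus Z$ by
$$f(x)=h_k\psi_i\varphi_i(x)\qquad\text{for }x\in P_i,\ \ k\ge i,\ \ t_k\ge\rho_i(x).$$
This map is continuous on each $P_i$. It is injective, because a single $h_k$ serves for any two given points. It omits $J$, because every $h_k$ fixes $J$ pointwise.

Each $P_i$ is $\sigma$-compact, so $R=Y\setminus f(X\setminus Z)$ is a Borel set containing $J$. Any two uncountable Borel subsets of Polish spaces are Borel isomorphic \cite[15.6]{Kech}. Extend $f$ by a Borel bijection $Z\to R$. Then $f:X\to Y$ is a Borel bijection satisfying (1).

\begin{claim}\label{cl:rec} Let $i\ge0$, and let $O\subset Y$ be an open set meeting $f(F)$. Then there are numbers $t<1$, arbitrarily close to $1$, such that $f(\{x\in P_i:\rho_i(x)=t\})\subset O$.
\end{claim}

\begin{proof} We may assume that $O$ belongs to the fixed base. Take any $k\ge\max\{i,1\}$ with $(i_k,O_k)=(i,O)$. If $h_{k-1}^{-1}(O)$ meets $Y^\circ\setminus A_{k-1}$, then
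$$f(\{x\in P_i:\rho_i(x)=t_k\})\subset h_k(L_k)\subset O,$$
as required.

Otherwise $h_{k-1}^{-1}(O)\subset A_{k-1}$, since $Y^\circ$ is dense and $A_{k-1}$ is closed. The set $A_{k-1}$ is the union of the compact set $\psi_0(Q_0(t_{k-1}))$ and a nowhere dense set. So the open set $h_{k-1}^{-1}(O)$ lies in the interior of $\psi_0(Q_0(t_{k-1}))$, which is contained in $\psi_0\varphi_0(\{x\in U:\rho_0(x)\le t_{k-1}\})$. This gives $O\subset f(U)$, which is impossible since $O$ meets $f(F)$.
\end{proof}

\begin{claim} The map $f$ is Darboux.
\end{claim}

\begin{proof} Let $C\subset X$ be a connected set with more than one point. Then $C\not\subset Z$, so there is a least $i$ with $C\cap B_i\ne\emptyset$. For this $i$ we have $C\cap B_i\subset P_i$ and $C\setminus B_i\subset F$. In particular, $f$ is continuous on $C\cap B_i$, and we may assume that $C\not\subset B_i$.

Suppose that $f(C)$ is disconnected. Then it is covered by disjoint open sets $G_1,G_2\subset Y$, both of which meet it. We show that, for $j\in\{1,2\}$,
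\begin{equation}\label{e:G}
\text{if $G_j$ meets $f(F)$, then $f(C\cap B_i)\subset G_j$.}
\end{equation}
By symmetry let $j=1$, and suppose that $f(b)\in G_2$ for some $b\in C\cap B_i$. Claim~\ref{cl:rec} gives $t\in(\rho_i(b),1)$ such that $f(x)\in G_1$ whenever $x\in P_i$ and $\rho_i(x)=t$. Therefore
$$\{x\in C\cap B_i:\rho_i(x)<t,\ f(x)\in G_2\}=\{x\in C\cap B_i:\rho_i(x)\le t,\ f(x)\notin G_1\}.$$
The left side is open in $C$. The right side is closed in $C$, because $\{x\in B_i:\rho_i(x)\le t\}$ is closed in $X$. This set contains $b$ and differs from $C$, contrary to the connectedness of $C$. So \eqref{e:G} holds.

The non-empty set $f(C\setminus B_i)\subset f(F)$ meets one of the two open sets, say $G_1$. By \eqref{e:G}, $f(C\cap B_i)\subset G_1$. By \eqref{e:G} again, $G_2$ misses $f(F)$, and so it misses $f(C\setminus B_i)$. Hence $G_2$ misses $f(C)$, a contradiction.
\end{proof}

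It remains to check (2) and (3). The map $f$ is continuous on the open set $U=P_0$. Let $C\not\subset Z$ be connected, let $i$ be least with $C\cap B_i\ne\emptyset$, and suppose that $C\not\subset B_i$. For all $t$ close to $1$, the set $C$ meets $\{x\in P_i:\rho_i(x)=t\}$; otherwise $\{x\in C\cap B_i:\rho_i(x)\le t\}$ would be a non-empty proper clopen subset of $C$. By Claim~\ref{cl:rec},
$$J\subset f(F)\subset\overline{f(C)}.$$
This applies to every connected set that meets both $U$ and $F$. It applies to every connected neighborhood of a point of $Z$ and, if $m=n$, of a point of $F$. Since $J$ has more than one point, $f$ is discontinuous at all these points.
\end{proof}

\begin{corollary}\label{c:bij} Statement \textup{(4)} of Theorem~\ref{t:main} holds.
\end{corollary}

\begin{proof} If $m=n$, take the tube $U$ from Proposition~\ref{p:tube}; if $m<n$, take $U=\emptyset$. The uncountable closed set $X\setminus U$ contains a Cantor set $Z$, so Theorem~\ref{t:bij} applies. The inverse of the resulting bijection maps an arc injectively into $Z$, so it is not Darboux.
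\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}] The ``if'' part follows from Theorem~\ref{t:main}(2). Conversely, suppose that all Darboux injections $X\to Y$ are continuous. One of them exists and is an embedding, so we may assume that $X\subset Y$. If $X=Y$, then $X$ is a closed manifold by Theorem~\ref{t:main}(4).

Suppose that $X\ne Y$. Remove a point of $Y\setminus X$ from $Y$, or from its double if $\partial Y\ne\emptyset$. We obtain a non-compact connected manifold $Y'\supset X$ without boundary, with $\dim Y'=\dim Y$. Let $U\subset Y'$ be a dense tube with uncountable complement $F$, and let $f:Y'\to Y$ be given by Theorem~\ref{t:bij}. Applying Lemma~\ref{l:move} to $Y'$ and then to $Y'$ minus a point, we can move $X$ so that it meets both $U$ and $F$.

The Darboux injection $f\res X$ is continuous by assumption, so $f(X)$ is compact. Theorem~\ref{t:bij}(3) then gives $f(F)\subset f(X)$, that is, $F\subset X$. Thus the discontinuity set $F$ of $f$ is compact and non-empty, which contradicts Theorem~\ref{t:sing}(2).
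\end{proof}

\end{document}
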